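\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Lk}{\mathfrak{L}_k}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title{Spectral Minimal $k$-Partitions are $(k-1)$-Dimensional Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq3$ and $n\geq k-1$. Choose $k$ disjoint subsets of $\R^n$ so that the largest of their first Dirichlet eigenvalues for the Ornstein--Uhlenbeck operator is as small as possible. We show that these sets are cones which depend on only $k-1$ coordinates. As consequences:
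\begin{itemize}
\item[(i)] The spectral minimal $k$-partitions of the sphere $\Sp^{n-1}$ are exactly the iterated suspensions of those of $\Sp^{k-2}$. In particular, the optimal homogeneity exponent is the same for all $n\geq k-1$.
\item[(ii)] The spectral minimal $k$-partitions of the $n$-dimensional ball are exactly the cones over those of its boundary.
\end{itemize}
The published results of this kind that we know of have $k\leq3$. The Gaussian dimension reduction also holds for sums of eigenvalues, and it identifies the high-dimensional limit of the $k$-phase Friedland--Hayman constant with the value of a problem in $\R^{k-1}$. No regularity theory for free boundaries is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{An Informal Introduction}

Divide $\R^n$ into $k$ cones. Each cone carries a positive homogeneous harmonic function that vanishes on its boundary, and thin cones force a high degree of homogeneity. Let $\nu(k,n)$ be the least possible value of the largest of these $k$ degrees. This number governs the slowest growth of $k$ segregated harmonic phases. It appears in the study of free boundaries and of strongly competing species \cite{CTV05,ST15}. Finding it is the same as finding a \textbf{spectral minimal partition} of the sphere \cite{HHT09,HHT10}.

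A cone can be multiplied by a line without changing its degree, so $\nu(k,n)$ is nonincreasing in $n$. For few cones, extra dimensions are useless. Friedland and Hayman \cite{FH76} showed that $\nu(2,n)=1$. Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT10} showed that $\nu(3,3)=3/2$, the value for three equal planar sectors, and Soave and Terracini \cite{ST15} extended this value to all $n$. For many cones, extra dimensions help a great deal. In the plane $\nu(k,2)=k/2$, while the $k=2^n$ orthants of $\R^n$ have degree $\log_2k$.

\begin{prob}[\textbf{Stabilization Problem}]\label{prob}
Fix $k$. Is $\nu(k,n)$ constant for all large $n$? If so, how many dimensions suffice?
\end{prob}

A related question concerns the ball. Numerical experiments suggest that the best way to cut a disc into a few pieces of low fundamental frequency is to use equal sectors. This is false for many pieces, and it is not easy to prove even for three. That case, the ``Mercedes star,'' was settled recently by Sundqvist \cite{Sun26}, together with its analogue for the planar harmonic oscillator. One would like to know when minimal partitions of a ball must be conical.

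We solve Problem \ref{prob} for every $k$, and the same dimension bound works for the ball.

\begin{theorem}[\textbf{Main Result, Informal Version}]
When $n\geq k-1$, the sphere, the ball and the harmonic oscillator in $\R^n$ have the same spectral minimal $k$-partitions. Each of them is given by $k$ cones that depend on only $k-1$ coordinates.
\end{theorem}

\subsection{More Formal Introduction}

Let $\G^n$ denote $\R^n$ with the Gaussian measure $\mathrm{d}\gamma=(2\pi)^{-n/2}e^{-|x|^2/2}\d x$. We also write $\gamma(x)$ for its density. Let $\Sp^{n-1}$ and $\B^n$ be the unit sphere and the open unit ball, with their usual measures. To these three spaces $M$ we attach the Sobolev spaces
\[
H(\G^n)=H^1(\R^n,\gamma),\qquad H(\Sp^{n-1})=H^1(\Sp^{n-1}),\qquad H(\B^n)=H^1_0(\B^n).
\]
The \textbf{first eigenvalue} of a measurable set $A\subseteq M$ is
\begin{equation}\label{lamdef}
\lambda_M(A)=\inf\Big\{\frac{\int_M|\nabla f|^2}{\int_Mf^2}\colon f\in H(M)\setminus\{0\},\ f=0\text{ a.e. outside }A\Big\},
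\end{equation}
where $\inf\emptyset=\infty$. We omit the subscript when $M$ is a Gauss space. Multiplication by $\sqrt\gamma$ turns the Gaussian Dirichlet form into the form of $-\Delta+|x|^2/4-n/2$. So each statement about $\G^n$ is also a statement about the harmonic oscillator.

\begin{definition}[\textbf{Minimal and Efficient Partitions}]
A \textit{$k$-partition} of $M$ is a $k$-tuple $(A_1,\ldots,A_k)$ of disjoint measurable sets with finite first eigenvalues. The sets are not required to cover $M$. Put
\[
\Lk(M)=\inf_{(A_1,\ldots,A_k)}\ \max_{1\leq i\leq k}\lambda_M(A_i).
\]
A partition is \textit{minimal} if it attains this infimum. It is \textit{efficient} if no $k$-partition $(A_i')$ satisfies $\lambda_M(A_i')\leq\lambda_M(A_i)$ for all $i$, with strict inequality for some $i$.
\end{definition}

The customary definition uses open sets. It gives the same number $\Lk(M)$, and its minimizers are minimal in our sense; see Remark \ref{openrk}.

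For $n\geq2$ and $\omega\subseteq\Sp^{n-1}$, the \textbf{characteristic constant} $\alpha(\omega)\geq0$ is defined by
\[
\alpha(\omega)\big(\alpha(\omega)+n-2\big)=\lambda_{\Sp^{n-1}}(\omega).
\]
Thus $\nu(k,n)$ is the infimum of $\max_i\alpha(\omega_i)$ over all $k$-partitions of $\Sp^{n-1}$. We write $C(\omega)=\{r\theta\colon r>0,\ \theta\in\omega\}$ for the cone over $\omega$.

\subsection{Our Contribution}

The first theorem applies to the minimizers of any strictly increasing function of the $k$ eigenvalues, such as a sum with positive weights. A \textit{ground state} of $A$ is a nonnegative minimizer in \eqref{lamdef} with $L^2$ norm one.

\begin{theorem}[\textbf{Structure Theorem}]\label{structure}
Let $k\geq2$.
\begin{itemize}
\item[(a)] Let $n\geq k-1$, and let $u_1,\ldots,u_k$ be ground states for an efficient $k$-partition of $\G^n$. After a rotation, $u_1,\ldots,u_k$ depend only on $x_1,\ldots,x_{k-1}$.
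\item[(b)] For every $n\geq1$ and every $k$-partition $(A_i)$ of $\G^n$, there is a $k$-partition $(A_i')$ of $\G^{k-1}$ with $\lambda(A_i')\leq\lambda(A_i)$ for all $i$.
\end{itemize}
\end{theorem}

Define $\nu_k=\Lk(\G^{k-1})$.

\begin{theorem}[\textbf{Main Theorem; Stabilization}]\label{main}
Let $k\geq3$ and $n\geq k-1$. Then
\[
\nu(k,n)=\Lk(\G^n)=\nu_k,\qquad\Lk(\Sp^{n-1})=\nu_k(\nu_k+n-2).
\]
Up to rotations and null sets, the minimal $k$-partitions of $\G^n$ are exactly the partitions
\begin{equation}\label{form}
A_i=C(\omega_i)\times\R^{n-k+1},\qquad1\leq i\leq k,
\end{equation}
where $(\omega_i)$ is a minimal $k$-partition of $\Sp^{k-2}$. These sets cover almost all of $\R^n$, and $\lambda(A_i)=\nu_k$ for every $i$. The minimal $k$-partitions of $\Sp^{n-1}$ are exactly their traces on $\Sp^{n-1}$.
\end{theorem}

Let $j_{\beta,1}<j_{\beta,2}<\cdots$ be the positive zeros of the Bessel function $J_\beta$.

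\begin{theorem}[\textbf{Minimal Partitions of the Ball are Conical}]\label{ball}
Let $k\geq3$ and $n\geq k-1$, and put $\beta=\nu_k+n/2-1$. Then $\Lk(\B^n)=j_{\beta,1}^2$. Up to rotations and null sets, the minimal $k$-partitions of $\B^n$ are exactly the intersections of the partitions \eqref{form} with $\B^n$.
\end{theorem}

For $k=3$ everything reduces to the circle. There, a set with $\alpha(\omega)\leq3/2$ contains almost all of an arc of length $2\pi/3$. So $\nu_3=3/2$, and the only minimizers are three equal arcs. This recovers the three-set results of \cite{HHT10,ST15,Sun26} quoted above.

We do not determine $\nu_k$ for $k\geq4$. The natural candidate for $(\omega_i)$ comes from the facets of a regular simplex, which spans exactly $k-1$ dimensions. For $k=4$ this is the tetrahedral partition proposed in \cite{HHT10}.

\subsection{The Friedland--Hayman Constant}

Replacing the maximum by an average gives
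\[
\ell(k,n)=\inf\Big\{\frac1k\sum_{i=1}^k\alpha(\omega_i)\colon(\omega_i)\text{ is a $k$-partition of }\Sp^{n-1}\Big\}.
\]
This constant bounds from below the order of a subharmonic function with $k$ tracts \cite{FH76}, and it determines the exponent in the $k$-phase monotonicity formula \cite{CTV05}. Friedland and Hayman obtained dimension-free lower bounds for it by letting $n\to\infty$. The limit turns out to be the value of a problem in a fixed dimension.

\begin{cor}[\textbf{The Dimension-Free Constant}]\label{fh}
For every $k\geq2$,
\[
\inf_{n\geq2}\ell(k,n)=\lim_{n\to\infty}\ell(k,n)=\min\Big\{\frac1k\sum_{i=1}^k\lambda(A_i)\colon(A_i)\text{ is a $k$-partition of }\G^{k-1}\Big\}.
\]
\end{cor}

We do not claim that $\ell(k,n)$ is eventually constant. Our proof that minimizers are cones needs equal eigenvalues, and so it applies only to the maximum.

\subsection{Outline of the Proof}

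There are two deformations. For the first, fix a unit vector $v$, stretch $\R^n$ by the factor $\sqrt{1+t^2}$ in the direction $v$, and translate by $tv$. If $u$ is a ground state with eigenvalue $\lambda$, this changes $\int(|\nabla u|^2-\lambda u^2)\d\gamma$ by
\[
\frac t2\int\langle x,v\rangle u^2\d\gamma-t^2\int(\partial_vu)^2\d\gamma+O(|t|^3).
\]
For an efficient partition, the $k$ linear terms vanish on a subspace of codimension at most $k-1$. On that subspace the quadratic terms must vanish too, which gives Theorem \ref{structure}.

Translations were used as destabilizing variations for Gaussian perimeter in \cite{MR15,BBJ17,MN22}. Combining them with a rank count to reduce the dimension of a partition is the technique that Heilman and Tarter \cite{HT21} applied to noise stability. Here the stretch makes the quadratic term have a sign for each set separately, so no information about the interfaces is needed.

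By Theorem \ref{structure}, a minimal partition of $\G^n$ with $n\geq k-1$ stays minimal when we add a variable $y$. The second deformation dilates the slice at height $y$ by an amount that depends on $y$. At second order this gains a multiple of $\int(x\cdot\nabla u-\nu_ku)^2\d\gamma$, and the new $y$-derivative costs a smaller multiple of the same integral. So the ground states are homogeneous. Dilations play a comparable role in the stability theory of self-shrinkers \cite{CM12}.

On cones, the Gaussian and spherical problems coincide. We reach the ball by transplanting test functions to a model problem. This is the strategy of Sundqvist \cite{Sun26}, whose model for the disc is $\Sp^2$; our model is $\G^n$.

\section{Existence and Decay}

\subsection{Preliminaries and Notation}

For $\lambda\geq0$ and $f\in H(\G^n)$, write
\[
Q_\lambda(f)=\int(|\nabla f|^2-\lambda f^2)\d\gamma.
\]
If $Q_\lambda(f)<0$, then $\lambda(\{f\neq0\})<\lambda$. We call $f_1,\ldots,f_k$ \textit{segregated} if $f_if_j=0$ almost everywhere for all $i\neq j$.

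Expanding $\int|\nabla f-xf/2|^2\d\gamma\geq0$ and integrating by parts gives
\begin{equation}\label{moment}
\int|x|^2f^2\d\gamma\leq4\int|\nabla f|^2\d\gamma+2n\int f^2\d\gamma,
\end{equation}
first for $f\in C_c^\infty$ and then, by density, on $H(\G^n)$. Together with Rellich's theorem, this shows that $H(\G^n)$ embeds compactly in $L^2(\gamma)$. The corresponding embeddings for the sphere and the ball are compact as well. So every set with finite first eigenvalue has a ground state.

\begin{lemma}[\textbf{Existence}]\label{exist}
Both $\max_i\lambda(A_i)$ and $\sum_i\lambda(A_i)$ attain their infima over the $k$-partitions of $\G^n$. For every $k$-partition $(A_i)$ there is an efficient one $(A_i')$ with $\lambda(A_i')\leq\lambda(A_i)$ for all $i$.
\end{lemma}

\begin{proof}
Along a minimizing sequence the ground states are bounded in $H(\G^n)$. A subsequence converges weakly there, strongly in $L^2(\gamma)$, and almost everywhere. The limits are segregated and have norm one, and the Dirichlet integral is lower semicontinuous. So the positivity sets of the limits give a minimizer. For the last assertion, minimize $\sum_i\lambda(A_i')$ in the same way under the constraints $\lambda(A_i')\leq\lambda(A_i)$.
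\end{proof}

In particular $\nu_k>0$ for $k\geq2$, since a ground state with eigenvalue zero is constant.

\begin{remark}[\textbf{Open Partitions}]\label{openrk}
Let $u_1,\ldots,u_k\in H(M)$ be nonnegative and segregated. Approximate each $u_i$ in $H(M)$ by a smooth compactly supported $\varphi_i$. The functions
\[
\psi_i=\Big(\varphi_i^+-\sum_{j\neq i}\varphi_j^+\Big)^+
\]
are Lipschitz and compactly supported, their positivity sets are open and disjoint, and they approximate the $u_i$ in $H(M)$. Also, the classical Dirichlet eigenvalue of an open set is at least the quantity \eqref{lamdef}. Hence open partitions give the same infima as measurable ones.
\end{remark}

\subsection{Ground States}

\begin{lemma}[\textbf{Decay and the Eigenvalue Equation}]\label{decay}
Let $u$ be a ground state of $A\subseteq\G^n$, and let $\lambda=\lambda(A)$. Then
\begin{equation}\label{agmon}
\int(u^2+|\nabla u|^2)e^{|x|^2/4}\d\gamma<\infty.
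\end{equation}
If $\varphi$ is a bounded Lipschitz function or a polynomial, then
\begin{equation}\label{eq}
\int(|\nabla u|^2-\lambda u^2)\varphi\d\gamma=-\int u\,\nabla u\cdot\nabla\varphi\d\gamma.
\end{equation}
\end{lemma}

\begin{proof}
For bounded Lipschitz $\varphi$, the function $u(1+t\varphi)$ vanishes outside $A$. So $Q_\lambda(u(1+t\varphi))\geq0=Q_\lambda(u)$, and differentiating at $t=0$ gives \eqref{eq}.

For \eqref{agmon} we use Agmon's method. Let $h=\min(|x|^2/8,m)$ and $f=ue^h$. Taking $\varphi=e^{2h}$ in \eqref{eq} gives
\[
\int|\nabla f|^2\d\gamma=\int(\lambda+|\nabla h|^2)f^2\d\gamma\leq\int\Big(\lambda+\frac{|x|^2}{16}\Big)f^2\d\gamma.
\]
By \eqref{moment}, $\frac34\int|x|^2f^2\d\gamma\leq K\int f^2\d\gamma$ with $K=4\lambda+2n$. Splitting the right side at $|x|^2=4K$, we get $\frac12\int|x|^2f^2\d\gamma\leq Ke^K$. Thus $f$, $|x|f$, $\nabla f$ and $e^h\nabla u=\nabla f-f\nabla h$ are bounded in $L^2(\gamma)$, uniformly in $m$. Letting $m\to\infty$ proves \eqref{agmon}. A cutoff now extends \eqref{eq} to polynomials.
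\end{proof}

\begin{lemma}[\textbf{The Eigenvalue of a Cone}]\label{cone}
If $n\geq2$ and $\omega\subseteq\Sp^{n-1}$ is measurable, then $\lambda(C(\omega))=\alpha(\omega)$.
\end{lemma}

\begin{proof}
Let $f\in H(\G^n)$ vanish outside $C(\omega)$. For almost every $r$, the function $f(r\,\cdot)$ lies in $H^1(\Sp^{n-1})$ and vanishes outside $\omega$. This settles the case $\alpha(\omega)=\infty$. If $\alpha(\omega)=0$, then $\omega$ has full measure and the claim is clear.

Otherwise put $\alpha=\alpha(\omega)$ and $\mu=\alpha(\alpha+n-2)>0$. Applying \eqref{lamdef} on each sphere shows that $f/r\in L^2(\gamma)$. Integration by parts in $r$ then gives
\[
Q_\alpha(f)=\int\Big(\partial_rf-\frac{\alpha f}r\Big)^2\d\gamma+\int\frac{|\nabla_\theta f|^2-\mu f^2}{r^2}\d\gamma\geq0.
\]
Equality holds for $f=r^\alpha g(\theta)$, where $g$ is a ground state of $\omega$.
\end{proof}

\section{First and Second Variation}

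Throughout this section, $u$ is a ground state in $\G^n$ with eigenvalue $\lambda$, and
\[
\mathsf e=|\nabla u|^2-\lambda u^2,\qquad\text{so that}\qquad\int\mathsf e\d\gamma=0.
\]
In each variation we change variables before differentiating. The parameter then appears only in smooth coefficients, and \eqref{agmon} justifies differentiation under the integral. Second derivatives of $u$ never occur.

For a smooth vector field $X$ that is compactly supported or polynomial, define
\begin{equation}\label{delta}
\delta(u,X)=\int\Big(\mathsf e\,(\dv X-x\cdot X)-2\,\nabla u\cdot DX\,\nabla u\Big)\d\gamma.
\end{equation}
If $X$ is compactly supported, then $\Psi_\tau=\mathrm{id}+\tau X$ is a diffeomorphism for small $\tau$, and the change of variables $x\mapsto\Psi_\tau(x)$ gives the first variation formula
\begin{equation}\label{first}
\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}Q_\lambda(u\circ\Psi_\tau^{-1})=\delta(u,X).
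\end{equation}

\subsection{Translations}

\begin{lemma}[\textbf{Key Lemma for Translations}]\label{trans}
Let $v$ be a unit vector and $\xi=\langle x,v\rangle$. Let $T_t$ be the affine map that sends $\xi$ to $\sqrt{1+t^2}\,\xi+t$ and keeps the coordinates orthogonal to $v$. Put $b=\int xu^2\d\gamma$. As $t\to0$,
\[
Q_\lambda(u\circ T_t^{-1})=\frac t2\langle b,v\rangle-t^2\int(\partial_vu)^2\d\gamma+O(|t|^3).
\]
\end{lemma}

\begin{proof}
Let $a=\sqrt{1+t^2}$. Changing variables,
\[
Q_\lambda(u\circ T_t^{-1})=\int\Big(\mathsf e-\frac{t^2}{1+t^2}(\partial_vu)^2\Big)W_t\d\gamma,
\qquad W_t=a\exp\Big(-at\xi-\frac{t^2\xi^2}2-\frac{t^2}2\Big).
\]
The terms of order $t^2$ in $W_t$ cancel. Also, $W_t$ is bounded for $|t|\leq1$, uniformly in $\xi$. So Taylor's theorem gives $|W_t-1+t\xi|\leq C|t|^3(1+\xi^6)$, and
\[
Q_\lambda(u\circ T_t^{-1})=-t\int\mathsf e\,\xi\d\gamma-t^2\int(\partial_vu)^2\d\gamma+O(|t|^3).
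\]
Finally, \eqref{eq} gives $\int\mathsf e\,\xi\d\gamma=-\int u\,\partial_vu\d\gamma=-\frac12\int\xi u^2\d\gamma$.
\end{proof}

\subsection{Dilations}

\begin{lemma}[\textbf{Key Lemma for Dilations}]\label{dil}
Let $F(s)=Q_\lambda\big(e^{-\lambda s}u(e^s\,\cdot)\big)$, and let $Y(x)=(n+2\lambda-2-|x|^2)x$. Then
\[
F''(0)=\delta(u,Y)-4\int(x\cdot\nabla u-\lambda u)^2\d\gamma.
\]
\end{lemma}

\begin{proof}
Changing variables,
\[
F(s)=\int\big(\mathsf e+(e^{2s}-1)|\nabla u|^2\big)\sigma_s\d\gamma,\qquad
\sigma_s=\exp\Big(-(n+2\lambda)s+\frac{1-e^{-2s}}2|x|^2\Big).
\]
Let $p=|x|^2-n-2\lambda$. At $s=0$ we have $\partial_s\sigma_s=p$ and $\partial_s^2\sigma_s=p^2-2|x|^2$. Hence
\[
F''(0)=\int\Big(\mathsf e\,(p^2-2|x|^2)+4(p+1)|\nabla u|^2\Big)\d\gamma.
\]
Since $Y=-(p+2)x$, formula \eqref{delta} reads
\[
\delta(u,Y)=\int\Big(\mathsf e\,\big((p+2)(p+2\lambda)-2|x|^2\big)+2(p+2)|\nabla u|^2+4(x\cdot\nabla u)^2\Big)\d\gamma.
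\]
Subtract, and use $\int\mathsf e\d\gamma=0$ and $|\nabla u|^2=\mathsf e+\lambda u^2$, to get
\begin{equation}\label{diff}
F''(0)-\delta(u,Y)=\int\Big(-2\lambda\,\mathsf e\,p+2\lambda\,pu^2-4(x\cdot\nabla u)^2\Big)\d\gamma.
\end{equation}
Put $P=\int u\,(x\cdot\nabla u)\d\gamma$. By \eqref{eq}, $\int\mathsf e\,p\d\gamma=-2P$. Gaussian integration by parts gives $\int pu^2\d\gamma=2P-2\lambda$. So the right side of \eqref{diff} is
\[
8\lambda P-4\lambda^2-4\int(x\cdot\nabla u)^2\d\gamma=-4\int(x\cdot\nabla u-\lambda u)^2\d\gamma.\qedhere
\]
\end{proof}

We now let the dilation depend on a new variable $y\in\R$. Let $\gamma_1$ be the standard Gaussian measure on $\R$, and let $\eta(y)$ be the positive multiple of $\sin y$ for which $\int\eta^2\d\gamma_1=1$. Then
\begin{equation}\label{eta}
\int\eta\d\gamma_1=0,\qquad\kappa:=\int(\eta')^2\d\gamma_1=\frac{1+e^{-2}}{1-e^{-2}}<2.
\end{equation}

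\begin{lemma}[\textbf{Dilation Along an Extra Variable}]\label{extra}
Let $X\in C_c^\infty(\R^n,\R^n)$ and $\nu\geq0$. For small $t$, define $U_t\in H(\G^{n+1})$ by
\[
U_t(x,y)=e^{-\nu t\eta(y)}\,(u\circ\Psi_{t^2}^{-1})\big(e^{t\eta(y)}x\big).
\]
Then $Q_\nu(U_t)\to\lambda-\nu$ as $t\to0$. If $\lambda=\nu$, then
\[
Q_\nu(U_t)=t^2\Big(\delta(u,X)+\frac12\delta(u,Y)-(2-\kappa)\int(x\cdot\nabla u-\nu u)^2\d\gamma\Big)+o(t^2).
\]
\end{lemma}

\begin{proof}
Let $u_{\tau,s}(x)=e^{-\nu s}(u\circ\Psi_\tau^{-1})(e^sx)$, and put
\[
\Phi(\tau,s)=Q_\nu(u_{\tau,s}),\qquad K(\tau,s)=\int(\partial_su_{\tau,s})^2\d\gamma.
\]
By changing variables and using \eqref{agmon}, both functions are smooth near $(0,0)$. We have $\Phi(0,0)=\lambda-\nu$ and $K(0,0)=\int(x\cdot\nabla u-\nu u)^2\d\gamma$. Separating the $y$-derivative of $U_t$ from the others,
\[
Q_\nu(U_t)=\int\Big(\Phi\big(t^2,t\eta(y)\big)+t^2\eta'(y)^2K\big(t^2,t\eta(y)\big)\Big)\d\gamma_1(y).
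\]
Since $\eta$ is bounded, Taylor's theorem and \eqref{eta} give
\[
Q_\nu(U_t)=\lambda-\nu+t^2\Big(\partial_\tau\Phi+\frac12\partial_s^2\Phi+\kappa K\Big)(0,0)+o(t^2).
\]
When $\lambda=\nu$, insert \eqref{first} and Lemma \ref{dil}.
\end{proof}

\section{Proof of the Structure Theorem}

\begin{proof}[Proof of Theorem \ref{structure}]
(a) Let $\lambda_i$ be the eigenvalue of $u_i$, and let $b_i=\int xu_i^2\d\gamma$. For every $v$ and $t$, the functions $u_i\circ T_t^{-1}$ are segregated, so their positivity sets form a $k$-partition.

Suppose that $b_1,\ldots,b_k$ are linearly independent. Then some unit vector $v$ has $\langle b_i,v\rangle<0$ for all $i$. By Lemma \ref{trans}, a small $t>0$ lowers all $k$ eigenvalues, which contradicts efficiency. So the span $V$ of $b_1,\ldots,b_k$ has dimension at most $k-1$.

Let $v$ be a unit vector orthogonal to $V$, and let $t\neq0$ be small. If $\partial_vu_i\not\equiv0$, then $Q_{\lambda_i}(u_i\circ T_t^{-1})<0$ by Lemma \ref{trans}, so the $i$th eigenvalue drops. If $\partial_vu_i\equiv0$, then $u_i\circ T_t^{-1}=u_i$, so the $i$th eigenvalue does not rise. By efficiency, the first case never occurs. Thus every $u_i$ depends only on the projection of $x$ to $V$. Now rotate $V$ into $\R^{k-1}\times\{0\}$.

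(b) For $n\geq k-1$, use Lemma \ref{exist} to pass to an efficient partition, and apply (a). Viewed as functions on $\R^{k-1}$, the ground states are still segregated and have the same Rayleigh quotients. For $n<k-1$, extend the ground states to be constant in the missing variables.
\end{proof}

Adding variables never raises $\Lk$, so Theorem \ref{structure}(b) gives
\begin{equation}\label{stab}
\Lk(\G^n)=\nu_k,\qquad\forall\,n\geq k-1.
\end{equation}

\begin{proof}[Proof of Corollary \ref{fh}]
Call the minimum on the right $\ell_k$. By Lemma \ref{cone} and Theorem \ref{structure}(b), $\ell(k,n)\geq\ell_k$ for every $n\geq2$.

For the converse, let $\varepsilon>0$. Remark \ref{openrk} provides segregated, compactly supported Lipschitz functions $\psi_i$ on $\R^{k-1}$ whose Gaussian Rayleigh quotients $r_i$ have average at most $\ell_k+\varepsilon$. On $\Sp^{n-1}$, put $g_i(\theta)=\psi_i(z)$, where $z=\sqrt n\,(\theta_1,\ldots,\theta_{k-1})$. Then $|\nabla g_i(\theta)|^2\leq n|\nabla\psi_i(z)|^2$. For uniform $\theta$, the density of $z$ converges locally uniformly to the Gaussian density as $n\to\infty$. Hence
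\[
\alpha(\{g_i>0\})\leq\frac{\lambda_{\Sp^{n-1}}(\{g_i>0\})}{n-2}\leq r_i+o(1).
\]
So $\limsup_n\ell(k,n)\leq\ell_k+\varepsilon$.
\end{proof}

\section{Proof of the Main Theorem}

Lemma \ref{extra} will first give homogeneity for only some of the ground states. The next lemma shows that these leave no room for any others. Its proof uses Almgren's frequency function, in the Gaussian form of Poon \cite{Poo96}. For a vector-valued function, products and norms include a sum over the components.

\begin{lemma}[\textbf{Unique Continuation}]\label{ucp}
Let $\bu\in H^1_{\mathrm{loc}}(\R^n,\R^m)$ be homogeneous of degree $\nu>0$ and not identically zero. Assume that, for all smooth compactly supported functions $\varphi$ and vector fields $X$,
\begin{align}
\int|\nabla\bu|^2\varphi\d x&=-\int\bu\cdot(\nabla\varphi\cdot\nabla\bu)\d x,\label{E1}\\
\int|\nabla\bu|^2\dv X\d x&=2\int\nabla\bu\cdot DX\,\nabla\bu\d x.\label{E2}
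\end{align}
Then $\bu\neq0$ almost everywhere.
\end{lemma}

\begin{proof}
Suppose not, and let $x_0$ be a point of density one of $\{\bu=0\}$. Put
\[
\bu_s(x)=\bu(x_0+e^sx),\qquad N(s)=\int|\bu_s|^2\d\gamma>0,\qquad E(s)=\int|\nabla\bu_s|^2\d\gamma.
\]
Each $\bu_s$ satisfies \eqref{E1} and \eqref{E2}. By homogeneity, the $H^1$ norm of $\bu$ on a ball grows polynomially in the radius. So we may take $\varphi=\gamma$ and $X=x\gamma$, which gives
\[
E=\int\bu_s\cdot(x\cdot\nabla\bu_s)\d\gamma,\qquad
\int(|x|^2-n+2)|\nabla\bu_s|^2\d\gamma=2\int|x\cdot\nabla\bu_s|^2\d\gamma.
\]
Changing variables and differentiating the Gaussian kernel, we find
\[
N'=\int(|x|^2-n)|\bu_s|^2\d\gamma=2E,\qquad
E'=\int(|x|^2-n+2)|\nabla\bu_s|^2\d\gamma=2\int|x\cdot\nabla\bu_s|^2\d\gamma.
\]
By the Cauchy--Schwarz inequality, $E'N\geq2E^2=EN'$. Thus $E/N$ is nondecreasing, and the functions $\bu_s/\sqrt{N(s)}$ stay bounded in $H^1(\gamma)$ as $s\to-\infty$. A subsequence converges in $L^2(\gamma)$ to a function of norm one. But $\gamma(\{\bu_s\neq0\})\to0$ by the choice of $x_0$, so this limit is zero, a contradiction.
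\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\nu=\nu_k$. Let $(A_i)$ be a minimal partition of $\G^n$, with ground states $u_i$. By \eqref{stab}, the set $I=\{i\colon\lambda(A_i)=\nu\}$ is nonempty, and $\lambda(A_i)<\nu$ for $i\notin I$.

\textit{Step 1. Some ground states are homogeneous.} Let $Y=(n+2\nu-2-|x|^2)x$. For $i\in I$, put
\[
D_i=\int(x\cdot\nabla u_i-\nu u_i)^2\d\gamma,\qquad q_i=\frac12\delta(u_i,Y)-(2-\kappa)D_i.
\]
Given $X\in C_c^\infty(\R^n,\R^n)$, apply the construction of Lemma \ref{extra} to each $u_i$. The resulting functions $U_{1,t},\ldots,U_{k,t}$ on $\R^{n+1}$ are segregated, because the same diffeomorphism is used for all of them. If $\delta(u_i,X)+q_i<0$ for every $i\in I$, then $Q_\nu(U_{i,t})<0$ for all $1\leq i\leq k$ and small $t\neq0$. This would give $\Lk(\G^{n+1})<\nu$, contrary to \eqref{stab}.

Therefore the affine subspace $\{(\delta(u_i,X)+q_i)_{i\in I}\colon X\in C_c^\infty\}$ of $\R^I$ misses the open negative orthant. A separating hyperplane gives numbers $w_i\geq0$, not all zero, such that
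\begin{equation}\label{mult}
\sum_{i\in I}w_i\,\delta(u_i,X)=0\quad\forall\,X\in C_c^\infty(\R^n,\R^n),\qquad\qquad\sum_{i\in I}w_iq_i\geq0.
\end{equation}
By \eqref{agmon} and a cutoff, the first identity also holds for $X=Y$. The inequality then says that $(2-\kappa)\sum_iw_iD_i\leq0$. Let $I_+=\{i\in I\colon w_i>0\}$. Since $\kappa<2$, we conclude that
\begin{equation}\label{homog}
x\cdot\nabla u_i=\nu u_i\quad\text{a.e.},\qquad\forall\,i\in I_+.
\end{equation}
So these $u_i$ are homogeneous of degree $\nu$.

\textit{Step 2. All ground states are homogeneous.} Let $\bu=(\sqrt{w_i}\,u_i)_{i\in I_+}$. Use \eqref{eq} with the test function $\varphi/\gamma$, whose gradient is $(\nabla\varphi+x\varphi)/\gamma$. By \eqref{homog}, the terms containing $\nu u_i^2$ cancel, and we obtain \eqref{E1}. Next use \eqref{mult} with the vector field $X/\gamma$:
\[
\sum_{i\in I_+}w_i\int\Big((|\nabla u_i|^2-\nu u_i^2)\dv X-2\nabla u_i\cdot DX\,\nabla u_i-2(X\cdot\nabla u_i)(x\cdot\nabla u_i)\Big)\d x=0.
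\]
By \eqref{homog}, $\nu u_i^2\dv X+2(X\cdot\nabla u_i)(x\cdot\nabla u_i)=\nu\dv(u_i^2X)$, which integrates to zero. This gives \eqref{E2}.

By Lemma \ref{ucp}, the sets $\{u_i>0\}$ with $i\in I_+$ cover almost all of $\R^n$. The sets $A_1,\ldots,A_k$ are disjoint and have positive measure, so $I_+=\{1,\ldots,k\}$. Hence, for every $i$, we have $\lambda(A_i)=\nu$, and $A_i$ agrees almost everywhere with the cone $\{u_i>0\}$.

\textit{Step 3. Reduction to $k-1$ variables.} Any partition with eigenvalues at most those of $(A_i)$ is minimal too. By Step 2, all of its eigenvalues equal $\nu$. So $(A_i)$ is efficient. By Theorem \ref{structure}(a), it has the form \eqref{form} for some $k$-partition $(\omega_i)$ of $\Sp^{k-2}$, and $\alpha(\omega_i)\leq\nu$ by Lemma \ref{cone}.

\textit{Step 4. The sphere.} Lemma \ref{cone} and \eqref{stab} give $\nu(k,n)\geq\nu$ for all $n\geq k-1$. Equality holds, because a minimal partition of $\G^n$ exists and is conical. So a partition of $\Sp^{n-1}$ is minimal exactly when its cones form a minimal partition of $\G^n$. In particular, the partition $(\omega_i)$ in Step 3 is minimal. Conversely, if $(\omega_i)$ is minimal in $\Sp^{k-2}$, then the sets \eqref{form} have eigenvalues at most $\nu$, so they form a minimal partition.
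\end{proof}

\section{The Case of the Ball}

Fix $k\geq3$ and $n\geq k-1$, and write
\[
\nu=\nu_k,\qquad\Lambda=\nu(\nu+n-2),\qquad\beta=\nu+\frac n2-1>0,\qquad j=j_{\beta,1}.
\]
The index $0$ will refer to $\G^n$, and the index $1$ to $\B^n$. Put
\[
\mathcal Q_0(f)=Q_\nu(f),\qquad\mathcal Q_1(f)=\int_{\B^n}(|\nabla f|^2-j^2f^2)\d x.
\]
For angular eigenvalue $\Lambda$, the radial equations of these two forms have the positive solutions
\[
R_0(r)=r^\nu\quad(r>0),\qquad R_1(r)=r^{1-n/2}J_\beta(jr)\quad(0<r<1).
\]
Let $t=\log r$. Define probability densities $\rho_0$ on $\R$ and $\rho_1$ on $(-\infty,0)$ by
\[
\rho_0(t)\propto\exp(2\beta t-e^{2t}/2),\qquad\rho_1(t)\propto J_\beta(je^t)^2.
\]
In each space we use the radial coordinate $s=\int_{-\infty}^t\rho_a\in(0,1)$, and we put $p_a(s)=\rho_a(t)$.

Write $f=R_a\,g(s,\theta)$. Integrating by parts with the radial equation gives
\begin{equation}\label{gs}
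\mathcal Q_a(f)=c_a\int_0^1\!\!\int_{\Sp^{n-1}}\Big(p_a(s)^2(\partial_sg)^2+|\nabla_\theta g|^2-\Lambda g^2\Big)\d\theta\d s,\qquad a=0,1,
\end{equation}
with constants $c_a>0$. We need \eqref{gs} in two cases only, and in both the boundary terms vanish. In the first, $f$ is an $H^1$ function with compact support in the punctured space or the punctured ball. In the second, $g\in H^1(\Sp^{n-1})$ does not depend on $s$.

The two forms now differ only in the coefficient of the radial derivative.

\begin{lemma}[\textbf{Comparison of the Radial Coefficients}]\label{comp}
For all $0<s<1$, we have $p_1(s)>p_0(s)$.
\end{lemma}

\begin{proof}
Let $d_a=\beta-\frac12\partial_t\log\rho_a$, and let $z=je^t$. The product formula $J_\beta(z)=\mathrm{const}\cdot z^\beta\prod_m(1-z^2/j_{\beta,m}^2)$ gives
\[
d_0=\frac{e^{2t}}2,\qquad d_1=\sum_{m\geq1}\frac{2z^2}{j_{\beta,m}^2-z^2}.
\]
So $d_0,d_1>0$, $\partial_td_0=2d_0$ and $\partial_td_1>2d_1$. With primes denoting derivatives in $s$,
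\[
p_a'=2(\beta-d_a),\qquad p_a''=-2\,\partial_td_a/p_a.
\]
Both $p_0$ and $p_1$ tend to zero at the endpoints of $(0,1)$. If the lemma fails, then $p_1-p_0$ has a nonpositive minimum at an interior point. At that point $p_1\leq p_0$ and $p_1'=p_0'$, so $d_1=d_0$. Therefore
\[
p_1''<-\frac{4d_1}{p_1}\leq-\frac{4d_0}{p_0}=p_0'',
\]
which is impossible at a minimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
Let $g_1,\ldots,g_k$ be ground states for a minimal partition of $\Sp^{n-1}$. By Theorem \ref{main} and \eqref{gs}, $\mathcal Q_1(R_1g_i)=0$. So the cones over this partition cut the ball into sets with eigenvalues at most $j^2$.

Conversely, let $(A_i)$ be any $k$-partition of $\B^n$ with all eigenvalues at most $j^2$. Write its ground states as $f_i=R_1g_i(s,\theta)$, so that $\mathcal Q_1(f_i)\leq0$. Let $\widetilde A_i\subseteq\R^n$ be the set $\{g_i>0\}$, read in the Gaussian coordinates $(s,\theta)$. These sets are disjoint up to null sets. We claim that
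\begin{equation}\label{claim}
\lambda(\widetilde A_i)\leq\nu,\qquad\text{with strict inequality if $\partial_sg_i\not\equiv0$ or $\mathcal Q_1(f_i)<0$.}
\end{equation}

If $\partial_sg_i\equiv0$, then \eqref{gs} gives $\mathcal Q_0(R_0g_i)/c_0=\mathcal Q_1(f_i)/c_1$, and \eqref{claim} follows.

Otherwise, choose a compact interval $S\subset(0,1)$ such that $\partial_sg_i\not\equiv0$ on $S\times\Sp^{n-1}$. Points have zero capacity because $n\geq2$. So there are $\varphi_m\in C_c^\infty(\B^n\setminus\{0\})$ converging to $f_i$ in $H^1_0$. The functions $\min(f_i,\varphi_m^+)=R_1h_m$ also converge to $f_i$ in $H^1_0$. They have compact support in the punctured ball, and they vanish wherever $f_i$ does. Thus $R_0h_m\in H(\G^n)$ vanishes outside $\widetilde A_i$. By \eqref{gs} and Lemma \ref{comp},
\[
\limsup_{m\to\infty}\frac{\mathcal Q_0(R_0h_m)}{c_0}\leq\frac{\mathcal Q_1(f_i)}{c_1}-\int_S\int_{\Sp^{n-1}}(p_1^2-p_0^2)(\partial_sg_i)^2\d\theta\d s<0.
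\]
This proves \eqref{claim}.

It follows that $(\widetilde A_i)$ is a minimal partition of $\G^n$. By Theorem \ref{main}, all of its eigenvalues equal $\nu$. So \eqref{claim} shows that, for every $i$, the function $g_i$ depends only on $\theta$ and $\lambda_{\B^n}(A_i)=j^2$. In particular $\Lk(\B^n)=j^2$. By Theorem \ref{main} again, the cones $\widetilde A_i$ have the form \eqref{form} and cover almost all of $\R^n$. Since the $A_i$ are disjoint and $A_i$ contains almost all of $\{f_i>0\}=\widetilde A_i\cap\B^n$, we conclude that $A_i=\widetilde A_i\cap\B^n$ up to a null set.
\end{proof}

\begin{thebibliography}{HHT10}

\bibitem[BBJ17]{BBJ17} M. Barchiesi, A. Brancolini and V. Julin, \emph{Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality}, Ann. Probab. \textbf{45} (2017), 668--697.

\bibitem[CM12]{CM12} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.

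\bibitem[CTV05]{CTV05} M. Conti, S. Terracini and G. Verzini, \emph{On a class of optimal partition problems related to the Fu\v c\'\i k spectrum and to the monotonicity formulae}, Calc. Var. Partial Differential Equations \textbf{22} (2005), 45--72.

\bibitem[FH76]{FH76} S. Friedland and W. K. Hayman, \emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. \textbf{51} (1976), 133--161.

\bibitem[HHT09]{HHT09} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini, \emph{Nodal domains and spectral minimal partitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 101--138.

\bibitem[HHT10]{HHT10} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini, \emph{On spectral minimal partitions: the case of the sphere}, in Around the Research of Vladimir Maz'ya III, Springer, 2010, 153--178.

\bibitem[HT21]{HT21} S. Heilman and A. Tarter, \emph{Three candidate plurality is stablest for small correlations}, Forum Math. Sigma \textbf{9} (2021), e65.

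\bibitem[MN22]{MN22} E. Milman and J. Neeman, \emph{The Gaussian double-bubble and multi-bubble conjectures}, Ann. of Math. \textbf{195} (2022), 89--206.

\bibitem[MR15]{MR15} M. McGonagle and J. Ross, \emph{The hyperplane is the only stable, smooth solution to the isoperimetric problem in Gaussian space}, Geom. Dedicata \textbf{178} (2015), 277--296.

\bibitem[Poo96]{Poo96} C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations \textbf{21} (1996), 521--539.

\bibitem[ST15]{ST15} N. Soave and S. Terracini, \emph{Liouville theorems and 1-dimensional symmetry for solutions of an elliptic system modelling phase separation}, Adv. Math. \textbf{279} (2015), 29--66.

\bibitem[Sun26]{Sun26} M. Sundqvist, \emph{The Y-partition is the optimal three-partition for the disc and the harmonic oscillator}, preprint, arXiv:2609.21964, 2026.

\end{thebibliography}

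\end{document}
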